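\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, enumerate, mathrsfs, hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Planelike ground states from a cell problem]{Planelike ground states
of long-range Ising models \\ from a finite-dimensional cell problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the two assertions of a theorem of
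Cozzi, Dipierro and Valdinoci on periodic ferromagnetic Ising models:
\begin{itemize}
\item for summable interactions and weak magnetic fields of zero mean, there is
in every direction a ground state whose interface is confined to a strip, of
width independent of the direction,
\item for power-like interactions, this width is at most a constant multiple of
the period of the medium.
\end{itemize}
The ground state is the sign of an affine function plus a periodic corrector,
which minimizes a function of finitely many variables. Both assertions follow
from one comparison between the ordered values of the corrector and an explicit
barrier. In the second assertion, we also allow magnetic fields, up to the
optimal order of magnitude.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a ferromagnet at zero temperature, regions of opposite magnetization are
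separated by walls, whose shape is selected by energy minimization. If the
material is not homogeneous, a wall gains by bending towards the places where
the bonds are weak. One would like to know whether such detours can pile up
over long distances or whether, in a periodic material, a wall of any
orientation can remain essentially flat.\medskip

Questions of this kind originate in the work of Morse~\cite{M24} on minimal
geodesics, and were brought to elliptic variational problems by
Moser~\cite{M86}. Caffarelli and de la Llave constructed planelike minimizers
for periodic surface energies in~\cite{CdlL01} and for finite-range Ising
models in~\cite{CdlL05}. Interactions of infinite range were treated by Cozzi,
Dipierro and Valdinoci in~\cite{CDV17}, and the purpose of this note is to give
a much simpler proof of their main theorem.\medskip

Let us describe the model, in the notation of~\cite{CDV17}. Fix~$d \ge 2$, a
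period~$\tau \in \N$ and the cell~$F := \{0, \ldots, \tau - 1\}^d$. For vectors
of~$\R^d$, the symbols~$|\cdot|$ and~$|\cdot|_\infty$ stand for the~$\ell^1$
and~$\ell^\infty$ norms. A function on~$\Z^d$, or a subset of~$\Z^d$, is
\emph{periodic} if it is invariant under the translations by~$\tau \Z^d$.

The medium consists of an interaction~$J: \Z^d \times \Z^d \to [0, +\infty)$
and a magnetic field~$h: \Z^d \to \R$. For some~$\Lambda \ge \lambda > 0$
and~$\mu \ge 0$, we assume that, for all~$i, j \in \Z^d$
and~$z \in \tau \Z^d$,
\begin{gather}
\label{Jsym} J_{ij} = J_{ji} = J_{i + z, j + z}, \qquad J_{ii} = 0, \\
\label{Jferro} J_{ij} \ge \lambda \quad \mbox{if } |i - j| = 1, \\
\label{Jsum} \sum_{j \in \Z^d} J_{ij} \le \Lambda, \\
\label{hhyp} h_{i + z} = h_i, \qquad |h_i| \le \mu,
\qquad \sum_{i \in F} h_i = 0.
\end{gather}
The interaction is called \emph{power-like} if, for some~$s \in (0, 1)$,
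\begin{equation} \label{Jpower}
\frac{\lambda}{|i - j|^{d + s}} \le J_{ij} \le \frac{\Lambda}{|i - j|^{d + s}}
\quad \mbox{whenever } i \ne j.
\end{equation}
We measure the tails of~$J$ by
\begin{equation} \label{sigmadef}
\sigma(r) := \sup_{i \in \Z^d} \sum_{|j - i|_\infty \ge r} J_{ij}
\qquad \mbox{and} \qquad
\Sigma(R) := \frac{1}{R} \int_0^R \sigma(r) \, dr,
\end{equation}
for~$r, R > 0$. The function~$\sigma$ is bounded, non-increasing and determined
by its values at the integers. By~\eqref{Jsym}, the supremum may be restricted
to the finite set~$F$. Hence~\eqref{Jsum} shows that~$\sigma$, and
therefore~$\Sigma$, tends to zero at infinity.

A \emph{configuration} is a map~$u: \Z^d \to \{-1, 1\}$. Its
\emph{interface}~$\partial u$ is the set of the sites~$i$ such that~$u_i = 1$
and~$u_j = -1$ for some~$j$ with~$|i - j| = 1$. Its Hamiltonian in a finite
set~$\Gamma \subset \Z^d$ is
$$
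H_\Gamma(u) := \sum_{(i, j) \in \Z^{2d} \setminus (\Z^d \setminus \Gamma)^2}
J_{ij} (1 - u_i u_j) + \sum_{i \in \Gamma} h_i u_i.
$$

\begin{definition}
A configuration~$u$ is a \emph{ground state} if~$H_\Gamma(u) \le H_\Gamma(w)$
whenever~$\Gamma \subset \Z^d$ is finite and~$w$ is a configuration equal
to~$u$ on~$\Z^d \setminus \Gamma$.
\end{definition}

The result that we prove is the following.

\begin{theorem} \label{mainthm}
Assume~\eqref{Jsym}--\eqref{hhyp}.
\begin{enumerate}[\rm (i)]
\item Let~$\mu \le \lambda \tau^{-d}$. There is~$M > 0$, depending only
on~$d$, $\tau$, $\lambda$ and~$\sigma$, such that for
every~$\omega \in \R^d \setminus \{0\}$ there is a ground state~$u$ with
\begin{equation} \label{phases}
u_i = 1 \ \mbox{ if } \ \frac{\omega}{|\omega|} \cdot i \le 0, \qquad
u_i = -1 \ \mbox{ if } \ \frac{\omega}{|\omega|} \cdot i \ge M,
\end{equation}
and
\begin{equation} \label{strip}
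\partial u \subset \left\{ i \in \Z^d :
\frac{\omega}{|\omega|} \cdot i \in [0, M] \right\}.
\end{equation}
\item Let~$J$ satisfy~\eqref{Jpower}, and let~$h = 0$ or, more generally,
\begin{equation} \label{mupower}
\mu \le \kappa \tau^{-s}, \quad \mbox{where }
\kappa := \frac{\lambda}{4 d^{d + 1}}.
\end{equation}
Then the same conclusion holds with~$M = M_0 \tau$, where~$M_0$ depends only
on~$d$, $s$, $\lambda$ and~$\Lambda$.
\end{enumerate}
\end{theorem}

Part~(i), together with the case~$h = 0$ of part~(ii),
is~\cite[Theorem~1.4]{CDV17}. The extension to the fields in~\eqref{mupower}
requires no additional argument, and the order~$\tau^{-s}$ is optimal (see
Appendix~\ref{app}). The linear dependence of~$M$ on~$\tau$ is optimal as
well, by~\cite[Appendix~B]{CDV17}. It is this dependence that is used
in~\cite{CDV17} to pass to the continuum and produce planelike nonlocal minimal
surfaces, a step that we do not revisit (see also~\cite{CV18}).\medskip

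The proof in~\cite{CDV17} starts from rational directions and truncated
interactions. It selects a minimal minimizer in a strip, establishes its
doubling and Birkhoff properties, releases the constraints through an energy
estimate, and then takes two limits, in the range and in the direction. The
bound~$M = M_0 \tau$ further requires density estimates and a clean ball
condition.

We follow instead the idea of Chambolle and Thouroude~\cite{CT09}, who obtained
planelike minimizers as level sets of the solution of a convex cell problem.
The corresponding cell formula on lattices was used by Chambolle and
Kreutz~\cite{CK21} to study the surface tension, for interactions with a finite
first moment. The work closest to ours is that of Dipierro, Novaga, Valdinoci
and Villa~\cite{DNVV26}, where the method of~\cite{CT09} is carried out in the
continuum for nonlocal perimeters with a periodic forcing term. There, the
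kernel is invariant under translations and rotations and has a finite first
moment. The minimality of the level sets is deduced from the construction of a
calibration, and the oscillation of the corrector is bounded by means of
density estimates.

In Theorem~\ref{mainthm} the interaction is merely periodic, and
under~\eqref{Jpower} its first moment is infinite, so that the usual cell
energy is identically~$+\infty$. We remove this divergence by subtracting the
energy of the affine function term by term (renormalized energies are common in
nonlocal problems, see e.g.~\cite{BDLV20}). The proof then has two steps, each
of which consists in inserting one test function in the first variation of the
cell energy.
\begin{itemize}
\item Testing with the periodization of a finite perturbation shows that the
level sets are ground states. No calibration has to be constructed, although
the pointwise inequality that we use is the one behind the nonlocal calibrations
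of Cabr\'e~\cite{C20} and Pagliari~\cite{P20} and their lattice version
in~\cite{DSV26}.
\item Testing with the indicator of a single superlevel set bounds the
oscillation of the corrector. The use of level sets and isoperimetry to get
uniform bounds goes back to Stampacchia~\cite{S65} and Talenti~\cite{T76}. Here
the right level is found by sliding a barrier against the ordered values of the
corrector, so that neither an iteration nor a density estimate is needed.
\end{itemize}
All directions and all ranges of interaction are handled at once, and no result
from the literature is used.\medskip

Section~\ref{gensec} contains these two steps and the proof of
Theorem~\ref{mainthm}(i). Part~(ii) follows in Section~\ref{powsec} by counting
lattice points. Appendix~\ref{app}, which is not needed for the proof, discusses
condition~\eqref{mupower}.

\section{Proof of Theorem~\ref{mainthm} for summable interactions}
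\label{gensec}

In this section we assume~\eqref{Jsym}--\eqref{hhyp} and we
write~$p := \omega / |\omega|$, so that~$|p \cdot i| \le |i|_\infty$ for
all~$i \in \Z^d$.

\subsection{The cell problem}

For a periodic function~$\varphi: \Z^d \to \R$, let
$$
G(\varphi) := \sum_{i \in F, \, j \in \Z^d} J_{ij}
\Big( |\varphi_i - \varphi_j - p \cdot (i - j)| - |p \cdot (i - j)| \Big)
+ \sum_{i \in F} h_i \varphi_i.
$$
The expression in parentheses vanishes for~$\varphi = 0$ and is $2$-Lipschitz
in~$\varphi$ for the supremum norm. By~\eqref{Jsum}, $G$ is thus finite and
continuous on the~$\tau^d$-dimensional space of periodic functions. In
particular, for any~$M > 0$, it attains its minimum on the compact set
$$
\A_M := \Big\{ \varphi: \Z^d \to [0, M] \mbox{ periodic} \Big\}.
$$
Since~$h$ has zero mean, $G$ does not change if a constant is added
to~$\varphi$.

Given a minimizer~$\varphi$ of~$G$ in~$\A_M$, we
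set~$v_i := \varphi_i - p \cdot i$ and, for~$b \in \R$,
$$
D_{ij}(b) := \lim_{\varepsilon \to 0^+}
\frac{|v_i - v_j + \varepsilon b| - |v_i - v_j|}{\varepsilon}
= \begin{cases}
b & \mbox{if } v_i > v_j, \\
|b| & \mbox{if } v_i = v_j, \\
-b & \mbox{if } v_i < v_j.
\end{cases}
$$
Each~$D_{ij}$ is subadditive, and
\begin{equation} \label{Dsym}
D_{ij}(b) = D_{ji}(-b) = D_{i + z, j + z}(b)
\quad \mbox{for all } z \in \tau \Z^d.
\end{equation}
Let~$\psi$ be a periodic function such
that~$\varphi + \varepsilon \psi \in \A_M$ for all small~$\varepsilon > 0$.
Differentiating~$G(\varphi + \varepsilon \psi)$ at~$\varepsilon = 0^+$, by
dominated convergence, we find
\begin{equation} \label{EL}
0 \le \sum_{i \in F, \, j \in \Z^d} J_{ij} D_{ij}(\psi_i - \psi_j)
+ \sum_{i \in F} h_i \psi_i.
\end{equation}

\subsection{From unconstrained minimizers to ground states}

We first use~\eqref{EL} to show that a minimizer which does not touch the
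constraints produces a ground state.

\begin{proposition} \label{groundprop}
Let~$\varphi$ minimize~$G$ in~$\A_M$, and suppose that~$0 < \varphi < M$. Then
\begin{equation} \label{udef}
u_i := \begin{cases}
1 & \mbox{if } p \cdot i < \varphi_i, \\
-1 & \mbox{if } p \cdot i \ge \varphi_i
\end{cases}
\end{equation}
is a ground state.
\end{proposition}

\begin{proof}
Let~$w$ be a configuration equal to~$u$ outside a finite set~$\Gamma$, and put
$$
\eta := w - u, \qquad \psi_i := \sum_{z \in \tau \Z^d} \eta_{i + z}.
$$
As~$0 < \varphi < M$, the periodic function~$\psi$ is admissible in~\eqref{EL}.
By subadditivity and~\eqref{Dsym},
$$
D_{ij}(\psi_i - \psi_j) \le \sum_{z \in \tau \Z^d}
D_{i + z, j + z}(\eta_{i + z} - \eta_{j + z}),
$$
where only finitely many terms are non-zero. When~$i \in F$, $j \in \Z^d$
and~$z \in \tau \Z^d$, the pair~$(i + z, j + z)$ runs through~$\Z^{2d}$ exactly
once. Therefore~\eqref{EL} and the periodicity of~$J$ and~$h$ give
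\begin{equation} \label{unfolded}
0 \le \sum_{i, j \in \Z^d} J_{ij} D_{ij}(\eta_i - \eta_j)
+ \sum_{i \in \Gamma} h_i \eta_i.
\end{equation}
The rearrangement of the series is legitimate,
since~$\sum_{i, j} J_{ij} |\eta_i - \eta_j| \le 2 \Lambda \sum_i |\eta_i|
< +\infty$.

Now, $u_i$ is a non-decreasing function of~$v_i$. Hence~$u_i - u_j$ is
non-negative if~$v_i > v_j$, zero if~$v_i = v_j$, and non-positive
if~$v_i < v_j$. In each of the three cases,
$$
D_{ij}(b) \le |u_i - u_j + b| - |u_i - u_j| \quad \mbox{for all } b \in \R.
$$
For~$b = \eta_i - \eta_j$, the right-hand side is
$$
|w_i - w_j| - |u_i - u_j| = (1 - w_i w_j) - (1 - u_i u_j),
$$
which vanishes if~$i, j \notin \Gamma$. Thus~\eqref{unfolded}
yields~$0 \le H_\Gamma(w) - H_\Gamma(u)$.
\end{proof}

\subsection{An oscillation estimate}

Next, we bound the oscillation of the minimizers independently of~$M$. The
\emph{perimeter per cell} of a periodic set~$A \subset \Z^d$ is
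$$
P(A) := \sum_{i \in A \cap F, \, j \notin A} J_{ij}.
$$
Lowering~$\varphi$ on a superlevel set saves energy on all the short bonds that
leave this set. The gain must be compensated by the field and by the long
bonds, and this is the content of the next lemma.

\begin{lemma} \label{levellem}
Let~$\varphi$ minimize~$G$ in~$\A_M$, let~$t \ge 0$
and~$A := \{ \varphi > t \}$. Then
$$
2 P(A) \le \sum_{i \in A \cap F} \big( \mu + 4 \sigma(\varphi_i - t) \big).
$$
\end{lemma}

\begin{proof}
Since~$\varphi > 0$ on~$A$, we may take~$\psi := - \chi_A$ in~\eqref{EL}. Only
the pairs with exactly one site in~$A$ contribute to the first sum. Exchanging
the two sites, and translating them by an element of~$\tau \Z^d$, maps the
pairs in~$(F \setminus A) \times A$ bijectively onto those
in~$(A \cap F) \times (\Z^d \setminus A)$. By~\eqref{Jsym} and~\eqref{Dsym},
corresponding pairs give the same contribution, so that
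\begin{equation} \label{lower}
0 \le \sum_{i \in A \cap F}
\bigg( \mu + 2 \sum_{j \notin A} J_{ij} D_{ij}(-1) \bigg).
\end{equation}
For~$i \in A$ and~$j \notin A$, we
have~$v_i - v_j \ge \varphi_i - t - |i - j|_\infty$. Hence~$D_{ij}(-1) = -1$
if~$|i - j|_\infty < \varphi_i - t$, while~$D_{ij}(-1) \le 1$ in any case.
Consequently,
$$
\sum_{j \notin A} J_{ij} D_{ij}(-1)
\le - \sum_{j \notin A} J_{ij} + 2 \sigma(\varphi_i - t),
$$
and we conclude by inserting this into~\eqref{lower}.
\end{proof}

We will play Lemma~\ref{levellem} against the following isoperimetric condition
on a number~$L > 0$, which does not involve~$p$ or~$M$:
\begin{equation} \label{iso}
\begin{gathered}
2 P(A) > k \Big( \mu + 4 \Sigma \big( L k^{1/d} \big) \Big) \\
\mbox{for every periodic set } A \mbox{ such that }
k := \#(A \cap F) \in [1, \tau^d / 2].
\end{gathered}
\end{equation}

\begin{proposition} \label{oscprop}
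If~\eqref{iso} holds, then, for any~$M > 0$, every minimizer~$\varphi$ of~$G$
in~$\A_M$ satisfies
$$
\max \varphi - \min \varphi \le 2 d L \tau.
$$
\end{proposition}

\begin{proof}
Let~$N := \tau^d$ and~$n := \lfloor N / 2 \rfloor$, and list the values
of~$\varphi$ on~$F$, with multiplicity,
as~$a_0 \ge a_1 \ge \cdots \ge a_{N - 1}$. Choose~$k \in \{0, \ldots, n\}$ that
minimizes
$$
a_k + d L k^{1/d}.
$$
We claim that~$k = 0$. Otherwise, set~$R := L k^{1/d}$. By the choice of~$k$
and the concavity of~$x \mapsto x^{1/d}$,
$$
a_{k - m} - a_k \ge d L \big( k^{1/d} - (k - m)^{1/d} \big)
\ge \frac{m R}{k} \quad \mbox{for } m = 1, \ldots, k.
$$
In particular~$a_{k - 1} > a_k$, so that~$A := \{ \varphi > a_k \}$ has
exactly~$k$ sites in~$F$. As~$\sigma$ is non-increasing, Lemma~\ref{levellem}
gives
$$
2 P(A) \le k \mu + 4 \sum_{m = 1}^k \sigma \Big( \frac{m R}{k} \Big)
\le k \mu + \frac{4 k}{R} \int_0^R \sigma(r) \, dr
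= k \big( \mu + 4 \Sigma(R) \big),
$$
in contradiction with~\eqref{iso}. Thus~$k = 0$, and so
$$
a_0 - a_n \le d L n^{1/d} \le d L \tau.
$$

The substitution~$(\varphi, p, h) \mapsto (M - \varphi, -p, -h)$
preserves~$\A_M$, the value of~$G$ and all our hypotheses. The last inequality
therefore applies to~$M - \varphi$ too, and
reads~$a_{N - 1 - n} - a_{N - 1} \le d L \tau$. Since~$N - 1 - n \le n$, we
have~$a_n \le a_{N - 1 - n}$, and the two bounds add up
to~$a_0 - a_{N - 1} \le 2 d L \tau$.
\end{proof}

\subsection{Completion of the proof}

Combining the two propositions, we reduce both parts of Theorem~\ref{mainthm}
to the choice of~$L$.

\begin{proposition} \label{redprop}
If~\eqref{iso} holds, then for every~$\omega \in \R^d \setminus \{0\}$ there is
a ground state that satisfies~\eqref{phases} and~\eqref{strip}
with~$M := (2 d L + 2) \tau$.
\end{proposition}

\begin{proof}
Take a minimizer of~$G$ in~$\A_M$, and add a constant to it so as to obtain a
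function~$\varphi$ with~$\min \varphi = 1$. By Proposition~\ref{oscprop},
$$
1 \le \varphi \le 1 + 2 d L \tau < M.
$$
Hence~$\varphi$ is again a minimizer in~$\A_M$, and by
Proposition~\ref{groundprop} the configuration~$u$ in~\eqref{udef} is a ground
state. It satisfies~\eqref{phases}, because~$0 < \varphi < M$. Finally,
if~$u_i = 1$, $u_j = -1$ and~$|i - j| = 1$, then
$$
0 \le \varphi_j - 1 \le p \cdot j - 1 \le p \cdot i < \varphi_i < M,
$$
which proves~\eqref{strip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(i)]
Since~$\Sigma$ vanishes at infinity, there is~$L > 0$, depending only on~$d$,
$\tau$, $\lambda$ and~$\sigma$, such that~$4 \Sigma(R) \le \lambda \tau^{-d}$
for all~$R \ge L$. A set~$A$ as in~\eqref{iso} is neither empty nor the whole
lattice, so there are nearest neighbors~$i \in A$ and~$j \notin A$. By
periodicity we can take~$i \in F$, and then~$P(A) \ge \lambda$
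by~\eqref{Jferro}. It follows that
$$
k \Big( \mu + 4 \Sigma \big( L k^{1/d} \big) \Big)
\le \frac{\tau^d}{2} \cdot \frac{2 \lambda}{\tau^d} = \lambda < 2 P(A).
$$
This is~\eqref{iso}, and Proposition~\ref{redprop} applies.
\end{proof}

\begin{remark}
The Birkhoff property, which is a tool in~\cite{CdlL05, CDV17}, is here a
by-product of~\eqref{udef}: if~$z \in \tau \Z^d$ and~$\omega \cdot z \ge 0$,
then~$u_{i + z} \le u_i$ for all~$i$. In particular, $u$ is invariant under the
translations in~$\tau \Z^d$ that are orthogonal to~$\omega$.
\end{remark}

\section{Proof of Theorem~\ref{mainthm} for power-like interactions}
\label{powsec}

Under~\eqref{Jpower}, the perimeter and the tail term in~\eqref{iso} scale with
the same power of~$k$, and for this reason~$L$ can be chosen independently
of~$\tau$. The first of the following two bounds is a periodic variant of a
well-known fractional isoperimetric inequality
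(compare~\cite[Lemma~6.1]{DNPV12} and~\cite[Corollary~3.2]{CDV17}).

\begin{lemma} \label{powlem}
Assume~\eqref{Jpower}, and let~$\kappa$ be as in~\eqref{mupower}. Then
\begin{equation} \label{Plower}
P(A) \ge \kappa \, k^{1 - s/d}
\end{equation}
for every periodic set~$A$ with~$k := \#(A \cap F) \in [1, \tau^d / 2]$.
Moreover, there is~$C > 0$, depending only on~$d$ and~$s$, such that
\begin{equation} \label{Supper}
\Sigma(R) \le C \Lambda R^{-s} \quad \mbox{for all } R > 0.
\end{equation}
\end{lemma}

\begin{proof}
Let~$i \in A$ and~$\ell := \lceil (2 k)^{1/d} \rceil \le \tau$. The
cube~$i + \{0, \ldots, \ell - 1\}^d$ has at least~$2 k$ sites, which are
pairwise incongruent modulo~$\tau \Z^d$. So at most~$k$ of them lie in~$A$, and
at least~$k$ do not. Each site~$j$ of the cube
satisfies~$|i - j| \le d (\ell - 1) \le d (2 k)^{1/d}$, whence
$$
\sum_{j \notin A} J_{ij}
\ge \frac{\lambda k}{d^{d + s} (2 k)^{1 + s/d}} \ge \kappa \, k^{-s/d}.
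$$
Summing over~$i \in A \cap F$ gives~\eqref{Plower}.

At most~$2 d (3 m)^{d - 1}$ sites lie at~$\ell^\infty$ distance~$m \in \N$ from
a given one, and~$|\cdot| \ge |\cdot|_\infty$. Therefore
$$
\sigma(r) \le 2 d \, 3^{d - 1} \Lambda \sum_{m \ge r} m^{-1 - s}
\le 2 d \, 3^{d - 1} \Big( 1 + \frac{1}{s} \Big) \Lambda r^{-s}
\quad \mbox{for all } r > 0,
$$
and~\eqref{Supper} follows by integration, as~$s < 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(ii)]
If~$h = 0$, we take~$\mu = 0$, so that~\eqref{mupower} holds in all cases.
Let~$L := (8 C \Lambda / \kappa)^{1/s}$. For~$A$ and~$k$ as in~\eqref{iso}, we
have~$\mu \le \kappa \tau^{-s} \le \kappa k^{-s/d}$, and Lemma~\ref{powlem}
gives
$$
k \Big( \mu + 4 \Sigma \big( L k^{1/d} \big) \Big)
\le \big( \kappa + 4 C \Lambda L^{-s} \big) k^{1 - s/d}
= \frac{3}{2} \, \kappa \, k^{1 - s/d} < 2 P(A).
$$
Thus~\eqref{iso} holds, and Proposition~\ref{redprop} yields the conclusion
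with~$M_0 := 2 d L + 2$, which depends only on~$d$, $s$, $\lambda$
and~$\Lambda$.
\end{proof}

\appendix

\section{Optimality of the size of the field allowed in~\eqref{mupower}}
\label{app}

Let~$J$ satisfy~\eqref{Jsym} and~\eqref{Jpower}, with an even
period~$\tau = 2 \ell$, and let~$Q := \{0, \ldots, \ell - 1\}^d$. Consider the
periodic field~$h$ equal to~$-\mu$ on~$Q$, to~$\mu$
on~$Q + (\ell, 0, \ldots, 0)$, and to zero on the rest of~$F$. It
satisfies~\eqref{hhyp}. We show that, if
\begin{equation} \label{mularge}
\mu > 4 d \, C \Lambda \, (\tau / 2)^{-s},
\end{equation}
with~$C$ as in~\eqref{Supper}, then no ground state satisfies~\eqref{phases},
for any~$\omega$ and~$M$.

Indeed, a configuration~$u$ as in~\eqref{phases} equals~$-1$ on some
cube~$\Gamma := Q + z$ with~$z \in \tau \Z^d$. Let~$w$ be obtained from~$u$ by
reversing the spins in~$\Gamma$. For each~$m = 1, \ldots, \ell$, at
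most~$2 d \ell^{d - 1}$ sites of~$\Gamma$ are at~$\ell^\infty$ distance~$m$
from~$\Z^d \setminus \Gamma$. Hence
\begin{align*}
H_\Gamma(w) - H_\Gamma(u)
& \le 4 \sum_{i \in \Gamma, \, j \notin \Gamma} J_{ij} - 2 \mu \ell^d
\le 8 d \ell^{d - 1} \sum_{m = 1}^\ell \sigma(m) - 2 \mu \ell^d \\
& \le 2 \ell^d \big( 4 d \, \Sigma(\ell) - \mu \big),
\end{align*}
which is negative by~\eqref{Supper} and~\eqref{mularge}.

\section*{Conclusions}

For periodic ferromagnetic Ising models with summable interactions, we have
obtained from the first variation of one finite-dimensional problem:
\begin{itemize}
\item planelike ground states in all directions, with a uniform bound on the
width of the interface,
\item a bound linear in the period for power-like interactions, which persists
under magnetic fields up to the order~$\tau^{-s}$.
\end{itemize}
The two results differ only in the way condition~\eqref{iso} is checked.

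\begin{thebibliography}{BDLV20}

\bibitem[BDLV20]{BDLV20}
C. Bucur, S. Dipierro, L. Lombardini, E. Valdinoci,
\emph{Minimisers of a fractional seminorm and nonlocal minimal surfaces},
arXiv:2002.06313.

\bibitem[C20]{C20}
X. Cabr\'e,
\emph{Calibrations and null-Lagrangians for nonlocal perimeters and an
application to the viscosity theory},
Ann. Mat. Pura Appl. (4) 199 (2020), 1979--1995.

\bibitem[CdlL01]{CdlL01}
L. A. Caffarelli, R. de la Llave,
\emph{Planelike minimizers in periodic media},
Comm. Pure Appl. Math. 54 (2001), 1403--1441.

\bibitem[CdlL05]{CdlL05}
L. A. Caffarelli, R. de la Llave,
\emph{Interfaces of ground states in Ising models with periodic coefficients},
J. Stat. Phys. 118 (2005), 687--719.

\bibitem[CK21]{CK21}
A. Chambolle, L. Kreutz,
\emph{Crystallinity of the homogenized energy density of periodic lattice
systems}, arXiv:2106.08111.

\bibitem[CT09]{CT09}
A. Chambolle, G. Thouroude,
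\emph{Homogenization of interfacial energies and construction of plane-like
minimizers in periodic media through a cell problem},
Netw. Heterog. Media 4 (2009), 127--152.

\bibitem[CDV17]{CDV17}
M. Cozzi, S. Dipierro, E. Valdinoci,
\emph{Planelike interfaces in long-range Ising models and connections with
nonlocal minimal surfaces},
J. Stat. Phys. 167 (2017), 1401--1451; arXiv:1605.06187. Statements are
numbered as in the arXiv version.

\bibitem[CV18]{CV18}
M. Cozzi, E. Valdinoci,
\emph{Planelike minimizers of nonlocal Ginzburg-Landau energies and fractional
perimeters in periodic media}, arXiv:1802.01564.

\bibitem[DNPV12]{DNPV12}
E. Di Nezza, G. Palatucci, E. Valdinoci,
\emph{Hitchhiker's guide to the fractional Sobolev spaces},
Bull. Sci. Math. 136 (2012), 521--573.

\bibitem[DNVV26]{DNVV26}
S. Dipierro, M. Novaga, E. Valdinoci, R. Villa,
\emph{Non-local planelike minimizers and $\Gamma$-convergence of periodic
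energies to a local anisotropic perimeter}, arXiv:2601.08677.

\bibitem[DSV26]{DSV26}
S. Dipierro, R. Sabbatini, E. Valdinoci,
\emph{Geometry of ground states in the long-range Ising model},
arXiv:2611.30604.

\bibitem[M24]{M24}
H. M. Morse,
\emph{A fundamental class of geodesics on any closed surface of genus greater
than one}, Trans. Amer. Math. Soc. 26 (1924), 25--60.

\bibitem[M86]{M86}
J. Moser,
\emph{Minimal solutions of variational problems on a torus},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 229--272.

\bibitem[P20]{P20}
V. Pagliari,
\emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations},
arXiv:1905.00623.

\bibitem[S65]{S65}
G. Stampacchia,
\emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second
ordre \`a coefficients discontinus},
Ann. Inst. Fourier (Grenoble) 15 (1965), 189--258.

\bibitem[T76]{T76}
G. Talenti,
\emph{Elliptic equations and rearrangements},
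Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
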